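\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}

\title[Projective Dimension from One Graded Component]{The Projective Dimension of McCullough's Ideals from One Graded Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In connection with Stillman's question, McCullough constructed ideals with $m+n$ generators of degree $d$ and projective dimension $m+n\binom{m+d-2}{d-1}$. We give a simpler proof of this formula, valid over every field and for all values of the parameters. When the coefficient variables are given degree zero, the last graded component of the quotient ring is presented by the row of those variables, so it is the residue field. The Koszul complex then gives the projective dimension. The argument has no cases and does not use depth, associated primes or the Auslander--Buchsbaum formula.
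\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be any field. The ideals in this note were introduced to study the following question.

\begin{qst}[Stillman, {\cite[Problem 3.14]{PS}}]\label{Q}
If $I$ is a homogeneous ideal in a polynomial ring $R$ over $K$, can $\pd(R/I)$ be bounded using only the number and the degrees of the generators of $I$?
\end{qst}

Ananyan and Hochster \cite{AH} proved that it can. Earlier, McCullough \cite[Theorem 3.3]{McC} had shown that any bound must be large. He defined ideals $I_{m,n,d}$, generated by $m+n$ forms of degree $d$, for which
\[
\pd(R/I_{m,n,d})=m+n\binom{m+d-2}{d-1}.
\]

We reprove this theorem by a change of grading. The variables of $R$ come in two sets, $X$ and $Y$, and we treat $K[Y]$ as the ring of scalars. The quotient $R/I_{m,n,d}$ then has a last nonzero graded component. That component has one generator, and its relations are the coefficients $Y$ themselves. It is therefore a copy of $K$, which forces the projective dimension to be as large as possible.

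\section{Preliminaries and Background}\label{prelim}

Let $R$ be a polynomial ring over $K$ in variables $v_1,\ldots,v_N$, let $\m=(v_1,\ldots,v_N)$, and let $I\subsetneq R$ be homogeneous. We use two textbook facts \cite[Chapters 17 and 19]{Eis}: the Koszul complex on the variables is a free resolution of $K$, and $\pd(R/I)$ is the largest $i$ with $\Tor_i^R(R/I,K)\ne0$. The Koszul complex has length $N$ and its last map is $u\mapsto(\pm v_1u,\ldots,\pm v_Nu)$. So $\Tor_i^R(R/I,K)$ vanishes for $i>N$, and for $i=N$ it consists of the elements of $R/I$ killed by $\m$. This gives the standard criterion:
\begin{equation}\label{koszul}
\text{if $\m$ kills a nonzero element of $R/I$, then $\pd(R/I)=N$.}
\end{equation}
Nothing else in this section is needed for the proof.

McCullough's ideals disproved Zhang's proposed answer to Question~\ref{Q}, namely the sum of the degrees of the generators (see \cite[Section 2]{McC}). For $d=2$ they attain the bound now conjectured for quadrics of given number and height; see Greif, Mantero and McCullough \cite{GMM}.

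The proof in \cite{McC} uses the Auslander--Buchsbaum formula to reduce to showing that $\m$ is an associated prime. For a suitable monomial $T$ it then verifies separately that $T\notin I$, that $X_iT\in I$, and that $Y_{j,k}T\in I$. In the last verification, $Y_{j,k}T$ is rewritten modulo $I$ as a sum of cross terms, which are shown to lie in $I$, with $m=1$ and $m>1$ treated apart. Beder, McCullough, N\'u\~nez-Betancourt, Seceleanu, Snapp and Stone \cite{BMN} follow the same plan for a larger family. We know of no shorter proof in the literature than the original one.

Our proof keeps McCullough's monomial $T$ and his multipliers $T/Z_j$, and replaces the three verifications by one presentation of a cyclic module. That presentation gives membership and non-membership together. No cross terms arise, because the calculation takes place in a free module of rank one. Since the original proof is already short, the saving is modest: it is a more direct route to the same socle element. Example~\ref{forced} shows that in general no other socle element is available.

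The closest precedent for the method is due to Katzman and Sharp \cite[proof of Corollary 1.8]{KS}. For a graded ideal $J$ of $S[X_1,\ldots,X_m]$, with $S$ a Noetherian domain, they observe that $H^m_{(X)}(S[X]/J)$ vanishes above degree $-m$, and that in degree $-m$ it is $S$ modulo the coefficients of the elements of $J$. Our calculation is the analogue in which $S[X]/(X_1^d,\ldots,X_m^d)$ takes the place of $H^m_{(X)}(S[X])$. We do not use their result.

\section{The Family of Ideals and the Main Result}

\begin{dfn}[McCullough \cite{McC}]
Let $m\ge1$, $n\ge0$ and $d\ge1$. List the monomials of degree $d-1$ in $X_1,\ldots,X_m$ as $Z_1,\ldots,Z_p$, so that $p=\binom{m+d-2}{d-1}$. Put
\[
S=K[Y_{j,k}\mid 1\le j\le p,\ 1\le k\le n],\qquad R=S[X_1,\ldots,X_m],
\]
and
\[
I_{m,n,d}=(X_1^d,\ldots,X_m^d,f_1,\ldots,f_n),\qquad\text{where } f_k=\sum_{j=1}^p Y_{j,k}Z_j.
\]
\end{dfn}

\begin{eg}
For $(m,n,d)=(2,1,3)$ there is a single form
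\[
f=Y_1X_1^2+Y_2X_1X_2+Y_3X_2^2.
\]
Graded by degree in $X$, the ring $S[X_1,X_2]/(X_1^3,X_2^3)$ ends in degree $4$, with basis $X_1^2X_2^2$. In degree $2$ it has basis $X_2^2,X_1X_2,X_1^2$. Multiplication by $f$ from degree $2$ to degree $4$ has matrix $(Y_1\ \ Y_2\ \ Y_3)$, whose cokernel is $K$. The general case works the same way.
\end{eg}

\begin{thm}[McCullough, {\cite[Theorem 3.3]{McC}}]\label{main}
For all $m\ge1$, $n\ge0$ and $d\ge1$, the ideal $I=I_{m,n,d}$ satisfies
\[
\pd(R/I)=m+np=m+n\,\frac{(m+d-2)!}{(m-1)!\,(d-1)!}.
\]
\end{thm}

\begin{proof}
Grade $R$ by degree in the $X_i$ alone, and let $T=(X_1\cdots X_m)^{d-1}$ and $s=\deg T$. The monomials dividing $T$ form an $S$-basis of $B=R/(X_1^d,\ldots,X_m^d)$. So $B$ ends with $B_s=S\,T$, and $B_{s-d+1}$ has basis $T/Z_1,\ldots,T/Z_p$. The coefficient of $T$ in $(T/Z_j)f_k$ is the coefficient of $Z_j$ in $f_k$, which is $Y_{j,k}$. Hence
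\[
(R/I)_s\;=\;B_s\Big/\sum_{k=1}^n f_kB_{s-d+1}\;\cong\;S/(Y_{j,k}\mid\text{all }j,k)\;=\;K.
\]
This nonzero component is killed by every $Y_{j,k}$, and also by every $X_i$ because it is the last one. Now \eqref{koszul} applies with $N=m+np$.
\end{proof}

\begin{rmk}
The presentation does not depend on the coefficients being variables. For any commutative ring $S$ and any forms $f_1,\ldots,f_n\in S[X]$ of degree $d-1$, the same calculation identifies the degree $s$ component of $S[X]/(X_1^d,\ldots,X_m^d,f_1,\ldots,f_n)$ with $S$ modulo the coefficients of the $f_k$.
\end{rmk}

\section{Examples and Growth of Projective Dimension}

We first compute all the components in a small case, and then recover two applications from \cite{McC}.

\begin{eg}[Three quadrics with a one-dimensional socle]\label{forced}
Take $S=K[Y_1,Y_2]$ and $I=I_{2,1,2}=(X_1^2,X_2^2,Y_1X_1+Y_2X_2)$. The nonzero components of $R/I$, in degrees $0$, $1$ and $2$, are
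\[
S,\qquad (SX_1\oplus SX_2)/S(Y_1X_1+Y_2X_2),\qquad K\cdot X_1X_2.
\]
The map $X_1\mapsto Y_2$, $X_2\mapsto-Y_1$ identifies the middle one with the ideal $(Y_1,Y_2)$ of $S$. The first two components are thus torsion-free over $S$, and the only elements killed by $\m$ are the scalar multiples of $T=X_1X_2$.
\end{eg}

\begin{eg}[McCullough's seven quadrics]
For $I=I_{3,4,2}$ we have $T=X_1X_2X_3$. Multiplying $f_1,\ldots,f_4$ by $X_2X_3$, $X_1X_3$ and $X_1X_2$ gives the twelve relations $Y_{j,k}T$ in $B_3$. So $\pd(R/I)=3+12=15$, which exceeds Zhang's proposed bound of $14$.
\end{eg}

Finally, let $r\ge2$. The ideal $I_{r-1,1,r}$ is generated by $r$ forms of degree $r$, and Theorem~\ref{main} gives
\[
\pd(R/I_{r-1,1,r})>\binom{2r-3}{r-2}=\prod_{i=1}^{r-2}\frac{r-1+i}{i}\ge2^{r-2}.
\]

\begin{cor}[McCullough, {\cite[Corollary 4.7]{McC}}]
For $r\ge2$ forms of degree $r$, no bound in Question~\ref{Q} can be smaller than $2^{r-2}$.
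\end{cor}

\section{Acknowledgments}

The ideals, the theorem, its applications and the socle monomial are due to McCullough \cite{McC}. Reading a last graded component from coefficients is an idea found in Katzman and Sharp \cite{KS}. Criterion \eqref{koszul} is classical.

\begin{thebibliography}{GMM26}

\bibitem[AH20]{AH}
T.~Ananyan and M.~Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. \textbf{33} (2020), 291--309.

\bibitem[B+11]{BMN}
J.~Beder, J.~McCullough, L.~N\'u\~nez-Betancourt, A.~Seceleanu, B.~Snapp and B.~Stone, \emph{Ideals with larger projective dimension and regularity}, J. Symbolic Comput. \textbf{46} (2011); arXiv:1101.3368.

\bibitem[Eis95]{Eis}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics, vol.~150, Springer, New York, 1995.

\bibitem[GMM26]{GMM}
Z.~Greif, P.~Mantero and J.~McCullough, \emph{A linear bound on the projective dimension of height 3 quadratic ideals}, preprint (2026), arXiv:2605.15992.

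\bibitem[KS03]{KS}
M.~Katzman and R.~Y.~Sharp, \emph{Some properties of top graded local cohomology modules}, J. Algebra \textbf{259} (2003); arXiv:math/0209350.

\bibitem[McC11]{McC}
J.~McCullough, \emph{A family of ideals with few generators in low degree and large projective dimension}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2017--2023; arXiv:1005.3361.

\bibitem[PS09]{PS}
I.~Peeva and M.~Stillman, \emph{Open problems on syzygies and Hilbert functions}, J. Commut. Algebra \textbf{1} (2009), 159--195.

\end{thebibliography}

\end{document}
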